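# Smith forms of differential posets: a sharp criterion, and counterexamples to the Miller–Reiner conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller and Reiner conjectured that, in every $r$-differential poset, $DU+tI$ has a Smith normal form over $\mathbb Z[t]$. Cai and Stanley proved this for Young's lattice. We extend their theorem to every differential poset whose down maps are surjective over $\mathbb Z$, with no further hypothesis. For $r\ge2$ we show that this condition is also necessary. We then disprove the conjecture for $r=4$, $r=6$ and every $r\ge8$. A key ingredient is a factorization of the rank generating function, which shows that the rank sizes are convex whenever $r\ge2$.

## 1. Introduction

Let $P$ be a graded poset with a minimum and finite ranks $P_0,P_1,\dots$. The map $U_n:\mathbb ZP_n\to\mathbb ZP_{n+1}$ sends an element to the sum of its upper covers, and $D_{n+1}$ is its transpose. The poset is *$r$-differential* if $DU-UD=rI$. Put
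$$p_n=|P_n|,\qquad \delta_n=p_n-p_{n-1}\quad(\delta_0=1),\qquad A_n=D_{n+1}U_n .$$
Stanley [St, §4] showed that $UD$ is diagonalizable on $\mathbb QP_n$, with eigenvalue $rj$ of multiplicity $\delta_{n-j}$ for $0\le j\le n$. In particular, $U$ is injective and each $\operatorname{coker}D_n$ is finite.

Say that $P$ has property $\mathrm S(n)$ if $A_n+tI$ has a Smith normal form over $\mathbb Z[t]$.

### Previous results

Miller and Reiner [MR, Conjectures 1.1, 2.3 and 2.4] conjectured the following for every differential poset.

* **(Smith)** $\mathrm S(n)$ holds for all $n$.
* **(Rank)** $\delta_n\ge\delta_{n-j}$ whenever $1\le j\le n$ and $rj>1$.
* **(Surj)** Every $D_n$ is surjective over $\mathbb Z$.

They proved all three for the Fibonacci posets $Z(r)$. They also showed that (Smith) and (Rank) together imply (Surj).

Cai and Stanley [CS] proved (Smith) for Young's lattice $Y$. The strongest later result I know is due to Shah [Sh]. He proved (Smith) assuming (Surj) and further conditions, including strict inequalities among the $\delta_n$. His result covers $Y^r$ and a class of Cartesian products. As reported in [Sh], Z. Nie also obtained the case $Y^r$.

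For rank sizes, Miller [Mi] proved that $\delta_n\ge1$ unless $r=n=1$. Gaetz and Venkataramana [GV] proved that $\delta_n\ge2r$ for $n\ge4$, and conjectured that $\delta_n\to\infty$.

### New results

**Theorem A.** *Let $P$ be an $r$-differential poset and let $n\ge0$.*

1. *If $D_1,\dots,D_n$ are surjective, then $\mathrm S(n)$ holds. More precisely, there are $X,X'\in \mathrm{SL}(p_n,\mathbb Z[t])$ with*
$$X(A_n+tI)X'=\operatorname{diag}(s_{p_n},\dots,s_1),\qquad s_i=\prod_{\substack{0\le j\le n\\ \delta_{n-j}\ge i}}\bigl(t+r(j+1)\bigr).$$
2. *If $r\ge2$, then $\mathrm S(n)$ holds if and only if $D_1,\dots,D_n$ are surjective.*
3. *If $r=1$, then $D_1,\dots,D_n$ are surjective if and only if $\mathrm S(n)$ holds and $\delta_k\ge\delta_{k-3}$ for $3\le k\le n$. By itself, $\mathrm S(n)$ implies that their cokernels are $3$-groups.*

For $Y$, the map $U$ is multiplication by $h_1$ in the ring of symmetric functions $\mathbb Z[h_1,h_2,\dots]$. It is injective modulo every prime, so $D$ is surjective. Thus part 1 contains the theorem of Cai and Stanley.

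**Theorem B.** *For $r=4$, $r=6$ and every $r\ge8$, there is an $r$-differential poset violating both (Smith) and (Surj). It can be chosen so that $\mathrm S(n)$ fails for all $n\ge10$. Moreover:*

1. *$\mathrm S(n)$ holds in every differential poset for $n\le2$, but in some $8$-differential poset it fails for all $n\ge3$.*
2. *If $4\mid r$, then $\operatorname{coker}D_4$ can have a quotient $\mathbb Z/(r/2)$. Thus every prime occurs as an obstruction.*

**Theorem C.** *For every $r$-differential poset,*
$$\sum_{n\ge0}p_nq^n=W(q)H(q),\qquad H(q)=\frac1{\sqrt{1-q^2}}\exp\frac{rq}{1-q},$$
*where $W$ has nonnegative coefficients and $W(0)=1$. Consequently:*

1. *If $r\ge2$, then $\delta_n>\delta_{n-1}$ for $n\ge1$, except that $\delta_1=\delta_0$ when $r=2$.*
2. *If $r=1$, then $\delta_n\ge\delta_{n-2}$ for $n\ge2$, and $\delta_n>\delta_{n-j}$ for $4\le j\le n$.*
3. *The $r$-th backward difference of $p_n$ is positive for $n\ge2$, and $\delta_n$ grows faster than any polynomial.*

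Theorem C proves (Rank) in all cases except $(r,j)=(1,3)$. Part 3 proves the conjecture of Gaetz and Venkataramana. It also answers the question of Stanley and Zanello [SZ] on the $r$-th difference (see [GV, §1]).

I do not settle (Smith) for $r\in\{1,2,3,5,7\}$. Nor do I prove $\delta_n\ge\delta_{n-3}$ for $r=1$ without assuming (Surj).

## 2. Rank sizes: proof of Theorem C

Give $\mathbb QP_n$ the inner product for which $P_n$ is orthonormal, so that $U$ and $D$ are adjoint. Let $\mathbf 1_n=\sum_{x\in P_n}x$, and let $\mathbf 1=\sum_n\mathbf 1_n\in\prod_n\mathbb QP_n$. Every element has $r$ more upper covers than lower covers, which gives Stanley's identity
$$D\mathbf 1=(U+r)\mathbf 1.$$
Also, $Df(U)=f(U)D+rf'(U)$ for every power series $f$.

Put
$$E(z)=\exp\Bigl(z+\frac{z^2}{2r}\Bigr)=\sum_m e_mz^m,\qquad w=E(U)^{-1}\mathbf 1=\sum_n w_n,$$
where $w_n\in\mathbb QP_n$. Since $r(1/E)'=-(r+z)/E$, we have $Dw=0$. Therefore $D^aU^aw_k=r^aa!\,w_k$, and $D^bU^aw_k=0$ for $b>a$. It follows that the decomposition $\mathbf 1_n=\sum_m e_mU^mw_{n-m}$ is orthogonal. Taking squared norms gives
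$$p_n=\sum_{m=0}^n e_m^2\,r^m m!\,\|w_{n-m}\|^2. \tag{1}$$
The term $m=n$ alone is the Cauchy–Schwarz lower bound for $p_n$ used in [SZ].

Define the Hermite polynomials by $\sum_m \mathrm{He}_m(\xi)s^m/m!=e^{\xi s-s^2/2}$. Mehler's classical formula gives
$$\sum_m \mathrm{He}_m(\xi)^2\frac{\rho^m}{m!}=\frac1{\sqrt{1-\rho^2}}\exp\frac{\xi^2\rho}{1+\rho}.$$
Take $\xi=-i\sqrt r$. Then $e_m=\mathrm{He}_m(\xi)(i/\sqrt r)^m/m!$, and setting $\rho=-q$ yields
$$\sum_m e_m^2r^mm!\,q^m=H(q).$$
So (1) is the claimed factorization, with $W(q)=\sum_n\|w_n\|^2q^n$.

If $f(q)H(q)$ has nonnegative coefficients, then $f(q)\sum_n p_nq^n$ dominates it coefficientwise. Likewise, if $L(0)=0$ and $L$ has nonnegative coefficients, then $\exp L$ dominates $L$. Write $[a\mid k]$ for $1$ if $a$ divides $k$, and for $0$ otherwise. Then
$$\log H=\sum_{k\ge1}\Bigl(r+\frac{[2\mid k]}k\Bigr)q^k.$$

**Part 1.** The coefficient of $q^k$ in $\log\bigl((1-q)^2H\bigr)$ is $r-(2-[2\mid k])/k$. For $r\ge2$ this is positive, except that it vanishes when $(r,k)=(2,1)$. In that case $\delta_1=\delta_0=1$.

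**Part 2.** Let $r=1$. The coefficient of $q^k$ in $\log\bigl((1-q)(1-q^2)H\bigr)$ is $1-(1+[2\mid k])/k$. This is zero for $k\le2$ and positive afterwards. Hence $\delta_n\ge\delta_{n-2}$ for $n\ge2$, with strict inequality for $n\ge3$.

Next write $(1-q)(1-q^5)H=\sum_m g_mq^m$. Logarithmic differentiation gives
$$mg_m=\sum_{k=1}^m a_kg_{m-k},\qquad a_k=k-1+[2\mid k]-5[5\mid k].$$
Here $a_5=-1$, all other $a_k$ are nonnegative, and $a_{k+5}>a_k$. The first values are
$$(g_0,\dots,g_5)=\bigl(1,0,1,\tfrac23,\tfrac32,\tfrac7{15}\bigr).$$
If $m>5$ and all earlier $g_i$ are nonnegative, then
$$\sum_{k=6}^m a_kg_{m-k}>\sum_{k=1}^{m-5}a_kg_{m-5-k}=(m-5)g_{m-5}\ge g_{m-5},$$
so $g_m>0$. Thus $\delta_n>\delta_{n-5}$ for $n\ge5$. Every $j\ge4$ is a sum of $2$'s and $5$'s, and part 2 follows.

**Part 3.** The coefficients of $\log\bigl((1-q)^rH\bigr)$ are nonnegative, and positive in degrees at least $2$. This gives the first claim.

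The coefficients of $L=\log\bigl((1-q)H\bigr)$ are nonnegative, and at least $2/3$ in degrees at least $2$. For any $a\ge1$ and $n\ge2a$, the term $L^a/a!$ of $\exp L$ therefore gives
$$\delta_n\ge\frac{(2/3)^a}{a!}\binom{n-a-1}{a-1}.\qquad\blacksquare$$

## 3. The criterion: proof of Theorem A

Following Shah [Sh], we translate the problem into modules and induct on the rank. Theorem C supplies the rank inequalities that the induction needs. Lemma 2 handles the cases where they may fail to be strict.

Let $N_n$ be $\mathbb ZP_n$, viewed as a $\mathbb Z[x]$-module with $x$ acting as $UD$. Put
$$F_{n,i}(x)=\prod_{\substack{0\le j\le n\\ \delta_{n-j}\ge i}}(x-rj)\qquad(i\ge1).$$
By Stanley's description of the spectrum, these are the invariant factors of $UD$ over $\mathbb Q$.

**Lemma 1** (cf. [Sh, §3]). *$\mathrm S(n)$ holds if and only if*
$$N_n\cong\bigoplus_i\mathbb Z[x]/(F_{n,i}). \tag{2}$$
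*In that case the Smith form is as stated in Theorem A(1).*

*Proof.* The substitution $x=-t-r$ turns $xI-UD$ into $-(A_n+tI)$.

Suppose that $xI-UD$ has a Smith form over $\mathbb Z[x]$. Its entries are monic up to sign, because their product is. So they are the $\pm F_{n,i}$. Since $N_n$ is the cokernel of $xI-UD$, we obtain (2).

Conversely, (2) says that $UD$ is conjugate over $\mathbb Z$ to a direct sum of companion matrices. If $B$ is the companion matrix of $F$, elementary operations reduce $xI-B$ to $\operatorname{diag}(1,\dots,1,F)$. This gives the stated form with $X,X'$ invertible. Comparing leading coefficients of determinants shows that $\det X=\det X'=\pm1$. If both equal $-1$, negate the first row of $X$ and the first column of $X'$. ∎

**Lemma 2.** *Let $m_c\mid m_{c-1}\mid\dots\mid m_1$ be positive integers with $m_c\mid6$. Every surjective homomorphism $\varphi:\mathbb Z^c\to\bigoplus_{i=1}^c\mathbb Z/m_i$ maps some basis of $\mathbb Z^c$ to the standard generators.*

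*Proof.* Represent $\varphi$ by an integer matrix $B$, whose $i$-th row matters only modulo $m_i$. For each prime $\ell\mid m_1$, the rows with $\ell\mid m_i$ are independent modulo $\ell$. The other rows can be changed arbitrarily modulo $\ell$. By the Chinese remainder theorem, we may therefore assume that $\det B$ is a unit modulo $m_1$.

Since $m_c\mid6$, we have $\det B\equiv\varepsilon\pmod{m_c}$ for some $\varepsilon=\pm1$. Choose $u$ with $u\det B\equiv\varepsilon\pmod{m_1}$. Then $u\equiv1\pmod{m_c}$, so multiplying the last row by $u$ does not change $\varphi$.

Now $\det B\equiv\pm1\pmod{m_1}$. The map $\mathrm{SL}_c(\mathbb Z)\to\mathrm{SL}_c(\mathbb Z/m_1)$ is surjective, so $B$ is congruent modulo $m_1$ to some $B'\in\mathrm{GL}_c(\mathbb Z)$. The columns of $B'^{-1}$ form the required basis. ∎

For $n\ge1$, put $N=N_n$. Let $M$ be $\mathbb ZP_{n-1}$ with $x$ acting as $DU=UD+r$. The maps $U:M\to N$ and $D:N\to M$ are $\mathbb Z[x]$-linear. Put
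$$c=\delta_n,\qquad f_i(x)=F_{n-1,i}(x-r)=\prod_{\substack{1\le j\le n\\ \delta_{n-j}\ge i}}(x-rj).$$
Then $F_{n,i}=xf_i$ for $i\le c$, and $F_{n,i}=f_i$ for $i>c$. Statement (2) in rank $n-1$ is equivalent to $M\cong\bigoplus_i\mathbb Z[x]/(f_i)$.

### Sufficiency

Statement (2) is trivial for $n=0$. Assume it in rank $n-1$, and assume that $D_n$ is surjective. Write $M=\bigoplus_i\mathbb Z[x]v_i$, where $v_i$ has annihilator $(f_i)$. Thus $v_i=0$ when $f_i=1$.

The transpose of a surjection is a split injection, so $N=UM\oplus K$ as groups, with $K\cong\mathbb Z^c$. Since $DUM=xM$, the map $D$ induces a surjection
$$K\longrightarrow M/xM=\bigoplus_i\mathbb Z/m_i,\qquad m_i=|f_i(0)|.$$
We have $m_{i+1}\mid m_i$, and the target is generated by $c$ elements. Hence
$$m_i=1\quad\text{for } i>c. \tag{3}$$

If $c\ge1$, then $m_c$ is the product of the numbers $rj$ with $1\le j\le n$ and $\delta_{n-j}\ge\delta_n$. For $r\ge2$, Theorem C(1) gives $m_c\in\{1,2\}$. For $r=1$, Theorem C(2) shows that only $j\in\{1,2,3\}$ can occur. In either case $m_c\mid6$.

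By Lemma 2, $K$ has a basis $u_1,\dots,u_c$ with $Du_i=v_i+xy_i$ for some $y_i\in M$. (If $c=0$, the basis is empty.) Replace $u_i$ by $u_i-Uy_i$. The new $u_i$ still form a basis of a complement of $UM$, and now
$$Du_i=v_i,\qquad xu_i=Uv_i.$$
Consequently $\mathbb Z[x]u_i=\mathbb Zu_i\oplus U(\mathbb Z[x]v_i)$, and $u_i$ has annihilator $(xf_i)$. Therefore
$$N=\bigoplus_{i\le c}\mathbb Z[x]u_i\ \oplus\ \bigoplus_{i>c}\mathbb Z[x]Uv_i ,$$
which is (2). This proves part 1.

Note also that (3) forces $\delta_{n-3}\le\delta_n$ when $n\ge3$. This gives the "only if" direction of part 3.

### Necessity

Take $R=\mathbb Z$ if $r\ge2$, or if the inequalities in part 3 are assumed. Otherwise take $R=\mathbb Z[1/3]$. Extend scalars to $R$, and suppose that (2) holds over $R$ in rank $n\ge1$.

For a prime $\ell$ that is not invertible in $R$,
$$\dim_{\mathbb F_\ell}N/(\ell,x)N=\#\{i:\ell\mid F_{n,i}(0)\}=\max\{\delta_{n-j}:0\le j\le n,\ \ell\mid rj\}=\delta_n .$$
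The last equality follows from Theorem C and the choice of $R$. Thus $U_{n-1}D_n$ has rank $p_{n-1}$ modulo every such $\ell$, and so $D_n$ is surjective over $R$.

Since $U$ is injective and $f_i(0)\ne0$, we obtain
$$M\cong UM=UDN=xN\cong\bigoplus_iR[x]/(f_i).$$
So (2) holds over $R$ in rank $n-1$. By descending induction, $D_n,\dots,D_1$ are all surjective over $R$. This completes parts 2 and 3. ∎

### Products

Call a prime $\ell$ *bad* for $P$ if $U$ has a nonzero kernel modulo $\ell$. Equivalently, $\ell$ divides the order of some $\operatorname{coker}D_n$. Recall that the product of an $r$-differential poset and an $r'$-differential poset is $(r+r')$-differential.

**Corollary 3.** *A prime is bad for $P\times Q$ if and only if it is bad for both factors. Hence $P\times Q$ satisfies (Smith) if and only if $P$ and $Q$ have no common bad prime.*

*Proof.* The up map of the product is $U_P\otimes1+1\otimes U_Q$. If $v$ and $v'$ are kernel vectors of the factors modulo $\ell$, then $v\otimes v'$ is a kernel vector of the product.

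Conversely, take a nonzero kernel vector of the product. Its component of largest $P$-rank is killed by $U_P\otimes1$, so $\ell$ is bad for $P$. The same argument applies to $Q$ (cf. [MR, §4.2]). Now apply Theorem A(2). ∎

## 4. Counterexamples: proof of Theorem B

By Theorem A(2), if $r\ge2$ and $U_k$ has a kernel modulo some prime, then $\mathrm S(n)$ fails for every $n>k$. We construct such kernels.

### 4.1 Building a poset rank by rank

Write $d(x)$ for the number of lower covers of $x$, and $C(x)$ for its set of upper covers. In a differential poset, $|C(x)|=d(x)+r$. Two distinct elements have at most one common lower cover and at most one common upper cover [St, §1]. Indeed, two common lower covers would themselves have two common lower covers, and so on downwards.

Suppose that $P$ has been built up to rank $k$, with $DU-UD=rI$ in all lower ranks. A *block system* on $P_k$ is a family of nonempty subsets, called blocks, with two properties.

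* **(B1)** Two distinct elements lie together in exactly one block if they have a common lower cover, and in no block otherwise.
* **(B2)** Each $x$ lies in at most $d(x)+r$ blocks.

The *cost* of $x$ is the number of blocks containing $x$, minus $d(x)$. So (B2) says that every cost is at most $r$.

Given a block system, add copies of $\{x\}$ until each $x$ lies in exactly $d(x)+r$ blocks. Let $P_{k+1}$ be the resulting family, with each block covering its members. Then $DU-UD=rI$ holds in rank $k$.

The *default* system is $\{C(z):z\in P_{k-1}\}$, in which every cost is zero. This is Wagner's reflection construction [St, §6]. We write $z^*$ for the element of $P_{k+1}$ given by the block $C(z)$. Iterating the default system completes any partial poset to an infinite $r$-differential poset. So we need only specify finitely many changes to default systems. Block constructions followed by reflection were used for other purposes in [SZ] and [DDSWY].

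A *linear space* on a set is a family of subsets, called lines, such that every pair of points lies on exactly one line. Replacing a block by the lines of a linear space on it preserves (B1). We use two operations.

**Splitting.** If $d(c)\le2$, replace the block $C(c)$ by all its $2$-subsets, which we call *edges*. Each point has cost $d(c)+r-2\le r$. In the next rank, only edges cover more than one element of $C(c)$.

**Attaching.** Start with a linear space on a set $E$, and let $N$ be a set of further points. Assign to each $u\in N$ a *parallel class*, meaning a set of lines that partitions $E$. Classes assigned to different points may share at most one line. Add $u$ to every line of its class. Then add, as new lines, all pairs in $N$ that are not yet collinear.

The result is a linear space on $E\cup N$. Each point of $E$ lies on as many lines as before, and each line meets $E$ in an old line or not at all.

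### 4.2 The earliest failure: $r=8$

Start with $Y^8$ up to rank $2$, and label its atoms $1,\dots,8$. The set $C(i)$ consists of seven elements $ij$ with $d=2$ and two elements with $d=1$. Let $S$ consist of all the $ij$ except $12,34,56,78$.

Replace each $C(i)$ by the following linear space. On its six points in $S$, take all pairs as lines. Attach the other three points using three disjoint perfect matchings.

Every point of $C(i)$ lies on five lines, so all costs are $4$ or $8$. Every block meets $S$ in $0$ or $2$ points. The elements of $S$ have cost exactly $8$, so they receive no singleton blocks. Writing $\mathbf 1_S$ for the sum of the elements of $S$, we get
$$U_2\mathbf 1_S\equiv0\pmod2.$$
So $\mathrm S(n)$ fails for all $n\ge3$.

In any differential poset, $D_1$ is surjective. So is $D_2$, because at most $r-1$ of the $r+1$ upper covers of an atom cover another atom. Together with Theorem A(1), this proves Theorem B(1).

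### 4.3 The case $4\mid r$

Put $m=r/2$. Start with $Y^r$ up to rank $2$, choose an atom $c$, and build $P_3$ by splitting $C(c)$.

Identify $C(c)$ with $\mathbb Z/(2m+1)$. Give the edge $\{y,y'\}$ weight $+1$ if $y-y'\in\{\pm1,\dots,\pm m/2\}$, and weight $-1$ otherwise. Let $v\in\mathbb ZP_3$ be the weighted sum of the edges.

For $y\in C(c)$, the set $C(y)$ consists of $m$ positive edges, $m$ negative edges and $d(y)\le2$ other points. To build $P_4$, replace each such $C(y)$ by a linear space. On its edges, take as lines:

* the set of positive edges;
* the set of negative edges;
* the $m^2$ pairs of edges of opposite signs.

Attach the other points using disjoint perfect matchings of $K_{m,m}$.

Each edge has cost $2m=r$, so it receives no singleton block. Every other point has cost at most $m$. Every block has total weight $0$ or $\pm m$. Thus $U_3v\equiv0\pmod m$, and pairing with $v$ gives a surjection $\operatorname{coker}D_4\to\mathbb Z/m$. This proves Theorem B(2). Since $m$ is even, $2$ is bad.

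For $r=4$, the rank sizes begin $1,4,14,54,204$. A Smith form over $\mathbb Z[t]$ would force $A_4$ to have rank $54$ modulo $2$, whereas its rank is at most $53$.

### 4.4 The case $r=6$

Start with $Y^6$ up to rank $2$, and build $P_3$ by default. Choose $c\in P_2$ with $d(c)=2$. Then $C(c)$ consists of two elements $h,h'$ with $d=7$, and six elements with $d=1$, which we label by $\mathbb Z/6$.

Build $P_4$ by splitting $C(c)$. Let $S$ consist of all edges except $hh'$ and the three edges $\{i,i+3\}$. Build $P_5$ with the following changes.

* The set $C(i)$ consists of six points of $S$ and the edge $\{i,i+3\}$. On the six points take the line
$$Q_i=\bigl\{ih,\ ih',\ \{i,i+1\},\ \{i,i+2\}\bigr\}$$
and all pairs not contained in $Q_i$. Attach $\{i,i+3\}$ using $Q_i$ and its complementary pair. Points of $Q_i$ lie on $3$ lines, the other two points of $S$ lie on $5$, and $\{i,i+3\}$ lies on $2$.

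* The set $C(h)$ consists of six points of $S$, the edge $hh'$, and six further points. Take all pairs on the six points of $S$. Attach $hh'$ using a perfect matching $M_0$. Attach the further points using the six perfect matchings that share exactly one pair with $M_0$. This is allowed because distinct perfect matchings of six points share at most one pair. Points of $S$ lie on $5$ lines, $hh'$ lies on $3$, and the further points lie on at most $3+4=7$. Treat $C(h')$ in the same way.

Each element of $S$ lies in exactly one $Q_i$. It therefore lies in $3+5=8$ blocks and has cost exactly $6$. All other costs are at most $6$, and all blocks meet $S$ evenly. Hence $U_4\mathbf 1_S\equiv0\pmod2$.

### 4.5 The cases $r=9$ and $r=11$

Put $m=(r-1)/2\in\{4,5\}$, so that a projective plane of order $m$ exists. Start with $Y^r$ up to rank $4$, and let $c=((2,1),\emptyset,\dots,\emptyset)$. The set $C(c)$ consists of:

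* one element $\infty$, with first component $(2,2)$ and $d=1$;
* two elements with first component $(3,1)$ or $(2,1,1)$, and $d=2$;
* $r-1$ elements with a box in another component, and $d=3$.

Put $V=C(c)\setminus\{\infty\}$.

**Rank 5.** Split $C(c)$. For $y\in C(c)$, the set $C(y)$ then consists of $r+1$ edges and the $d(y)-1$ elements $z^*$, where $z\ne c$ is a lower cover of $y$. Call these elements $z^*$ *outer*.

Such a $z$ either has first component $(3)$ or $(1,1,1)$, or has first component $(2)$ or $(1,1)$ together with one further box. This gives two facts.

* **(O1)** An outer element has $d(z^*)=d(z)+r\le r+2$. It will therefore have at most $2r+2=4m+4$ upper covers.
* **(O2)** Each $v\in P_4$ is covered by at most two outer elements.

For (O2) we must check that $v$ covers at most two such $z$, and only $d(v)\ge3$ matters. If $v$ consists of four single boxes, it covers none. Otherwise $v$ consists of a domino and two single boxes, or of $(2,1)$ and one box. It then has three lower covers, at least one of which is not such a $z$.

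**Rank 6.** Choose $J\subset V$ consisting of one element $s$ with $d(s)=2$ and eight elements with $d=3$. Let $T$ be the set of the $36$ edges inside $J$.

Orient $T$ so that $s$ is a source, one other vertex is a sink, and the remaining seven vertices form a regular tournament. All out-degrees are then $0$, $4$ or $8$. At each $y\in J$, divide the eight edges of $T$ at $y$ into two quadruples, each entirely outgoing or entirely incoming.

For $y\in V$, put $C'(y)=C(y)\setminus\{y\infty\}$. For $y\in J$, put $N_y=C'(y)\setminus T$. The sets $N_y$ are pairwise disjoint, and we call their union $N$. We have $|N_s|=r-7$, and $|N_y|=r-6$ for $y\ne s$.

For $y\in J$, define a linear space $L_y$ on $C'(y)$. On the eight edges of $T$ at $y$, take as lines:

* the $16$ pairs with one edge from each quadruple;
* each outgoing quadruple;
* each incoming quadruple if $r=9$, or its six $2$-subsets if $r=11$.

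Attach $N_y$ using pairwise disjoint parallel classes. Four classes come from a $1$-factorization of $K_{4,4}$. A fifth is needed only when $r=11$ and $y\ne s$. In that case form it from three or four lines lying inside the quadruples, and assign it to an outer element.

An edge of $T$ lies on $5$ lines at its tail and on $r-4$ lines at its head. A point of $N_y$ lies on at most $4+(r-7)=r-3$ lines.

Now remove the default blocks $C(y)$ for all $y\in C(c)$, and insert:

* $\hat x=\{x,y\infty,y'\infty\}$ for each edge $x=yy'$ inside $V$;
* $\hat x=\{x,y\infty\}$ for each outer element $x$ covering some $y\in V$;
* the lines of $L_y$ for $y\in J$;
* the block $C'(w)$ for $w\in V\setminus J$.

These blocks cover the pairs in the removed blocks exactly once, and cover no other pairs. So (B1) holds. For (B2):

* An edge of $T$ lies in exactly $r+2$ blocks.
* The edge $y\infty$ lies in $r+d(y)-1\le r+2$ blocks.
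* Every other edge lies in at most $r-1$ blocks.
* An outer element has cost at most $r-3$.

This defines $P_6$. For $y\in J$ we have $C(y\infty)=\{\hat x:x\in C'(y)\}$, except that $C(s\infty)$ also contains one singleton block, which we call $\sigma$.

**Rank 7.** Put $S=\{\hat x:x\in T\}\subset P_6$. Let $\mathcal L\subset P_6$ be the set of those lines of the spaces $L_y$ that meet $T$. Each $b\in\mathcal L$ has two or four points in $T$ and at most one point in $N$.

Remove the default blocks $C(y\infty)$ for $y\in J$, and $C(x)$ for $x\in T\cup N$. Then proceed as follows.

**(a)** For $b\in\mathcal L$, insert $\tilde b=\{b\}\cup\{\hat x:x\in b\}$.

**(b)** For $y\in J$, insert $\{\hat x:x\in N_y\}$, with $\sigma$ added if $y=s$.

**(c)** For each edge $x\in T\cup N$, insert $C(x)\setminus\{\hat x\}$. Also insert the pairs $\{\hat x,u\}$ with $u\in C(x)\setminus(\mathcal L\cup\{\hat x\})$. If $x\in T$, there is no such $u$.

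**(d)** For each outer $x\in N$, let $B_x=\{\hat x\}\cup(C(x)\cap\mathcal L)$. Then $4\le|B_x|\le5\le m+1$, and (O1) gives $|C(x)\setminus B_x|\le4m\le m^2$. So we can embed $C(x)$ in a projective plane of order $m$ in such a way that $B_x$ is the trace of a line. Insert $B_x\setminus\{\hat x\}$, and the traces of all other lines that contain at least two points of $C(x)$.

**(e)** Whenever $b$ comes from an outgoing quadruple, replace $\tilde b$ as follows. Take the six pairs on its four points in $S$. Attach its remaining one or two points using distinct perfect matchings. If the quadruple is at $s$, the only remaining point is $b$. In that case, also add $\sigma$ to both pairs of a second perfect matching.

*Verification of (B1).* The blocks in (a) and (b) cover each pair in each $C(y\infty)$ once, apart from the pairs joining $\sigma$ to $S$. Step (e) supplies exactly those pairs and preserves the others. The blocks in (a) also cover the pairs $\{b,\hat x\}\subset C(x)$ with $x\in b\in\mathcal L$. Steps (c) and (d) cover each remaining pair in $C(x)$ once. No other pair is covered.

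*Verification of (B2).* We list every element whose count can change.

* Let $x\in T$. Then $\hat x$ lies in $r+1$ blocks from (a), and (e) replaces exactly one of them by three. So $\hat x$ lies in exactly $r+3=d(\hat x)+r$ blocks.
* Let $x=yw\in N_y$ be an edge. Then $\hat x$ lies in $r+1$ blocks from (a) and (c), one for each other point of $C(x)$. None of these is affected by (e). It also lies in one block from (b), and in $C(w\infty)$. The total is $r+3=d(\hat x)+r$.
* Let $x\in N$ be outer. Then $\hat x$ lies in at most $5$ blocks from (a) and (e), one from (b), and at most $m$ from (d). The total is at most $m+6\le r+2=d(\hat x)+r$.
* The element $\sigma$ lies in $5$ blocks.
* An element $b\in\mathcal L$ gains at most $m$ blocks from (d), and at most $3$ from (a) and (e). Its cost is at most $m+3\le r$.
* Any other element gains at most $1$ for each edge of $N$ that it covers, and at most $m$ for each outer element of $N$ that it covers. A block $C'(w)$ thus has cost at most $9\le r$. The remaining possibilities are singletons, pairs inside some $N_y$, and elements $v^*$. By (O2), each has cost at most $2m<r$.

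So we have a block system. The elements of $S$ have cost exactly $r$, and they lie only in blocks from (a) and (e). Each of these blocks contains two or four points of $S$. Hence $U_6\mathbf 1_S\equiv0\pmod2$.

### 4.6 Conclusion

We have constructed nonzero kernel vectors of $U$ modulo $2$ in the following ranks.

| $r$ | rank of the kernel vector |
|---|---|
| any positive multiple of $4$ | $3$ |
| $6$ | $4$ |
| $9$ or $11$ | $6$ |

Every other $r\ge8$ is the sum of a positive multiple of $4$ and one of $6,9,11$. By the proof of Corollary 3, the corresponding Cartesian product has a kernel vector modulo $2$ in rank at most $9$.

In every case some $D_k$ with $k\le10$ is not surjective. By Theorem A(2), $\mathrm S(n)$ fails for all $n\ge10$. This proves Theorem B. ∎
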